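# A short proof of global existence for the compressible Navier–Stokes equations with nonlinear degenerate viscosities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bresch–Vasseur–Yu existence theorem for renormalized and weak solutions. The only term added to the equations is a drag on the effective velocity, which keeps the approximate density bounded above and below. For $\mu=\rho^\alpha$ and $P=a\rho^\gamma$ the proof covers all $\gamma>1$ and $2/3<\alpha\le2\gamma$, without the restriction $\alpha<4$. The original argument controls the pressure term only for $\alpha\le\gamma+1$. Two further claims in the printed statement are proved neither there nor here; they are discussed in Section 6.

## 1. Introduction

Let $\Omega=\mathbb R^3/\mathbb Z^3$, $0<T<\infty$ and $Q=(0,T)\times\Omega$. We consider

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1}$$

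$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=\operatorname{div}S+f,\tag{2}$$

where $P(r)=ar^\gamma$ with $a>0$, $\gamma>1$, and

$$S=2\mu(\rho)Du+\lambda(\rho)\operatorname{div}u\,I,\qquad \lambda(r)=2\big(r\mu'(r)-\mu(r)\big).$$

Here $(\nabla u)_{ij}=\partial_ju_i$, and $Du$, $Au$ are its symmetric and antisymmetric parts. The goal is $f=0$; forces occur only in the approximation. We assume

$$\mu\in C^1(0,\infty),\qquad 0<\alpha_1\mu(r)\le r\mu'(r)\le\alpha_2\mu(r),\qquad \tfrac23<\alpha_1\le\alpha_2<\infty.\tag{H}$$

### Known results

The relation between $\lambda$ and $\mu$, and the entropy it produces, are due to Bresch and Desjardins [2]. Mellet and Vasseur [9] proved stability of weak solutions. Bresch, Desjardins and Zatorska [3] introduced the $\kappa$-entropy and constructed solutions with drag or singular pressure.

Without such terms, existence for linear $\mu$ was proved by Vasseur and Yu [10] and by Li and Xin [8]. The latter also treated some power laws with a nonsymmetric stress. Lacroix-Violet and Vasseur [6] introduced solutions renormalized in the velocity.

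The most general result is Theorem 1.1 of Bresch, Vasseur and Yu [4]. It is stated under (H) with $\alpha_2<4$, $\mu\in C^2(0,\infty)$ and $|r\mu''|\le C\mu'$. I know of no other proof of it. That proof has ten approximation parameters and uses:

- an augmented two-velocity system, with two mollifications and a hyperviscosity;
- three drag terms and an artificial pressure;
- a capillarity term, handled by a generalized Bohm identity and a Jüngel-type inequality;
- commutator estimates with density cutoffs.

Layered schemes of this kind remain in use even for linear $\mu$; see [5].

### The result

Put

$$h(r)=\int_0^r\frac{\mu'(z)}{\sqrt z}\,dz,\qquad q(r)=\int_0^r\sqrt{\frac{P'(z)\mu'(z)}{z}}\,dz .$$

As in [4], a matrix field $\mathbb T\in L^2(Q)$ stands for $\sqrt{\mu(\rho)}\,\nabla u$. With $\mathbb T^s,\mathbb T^a$ its symmetric and antisymmetric parts,

$$S=2\sqrt\mu\,\mathbb T^s+\frac{\lambda}{\sqrt\mu}\operatorname{tr}\mathbb T\;I .$$

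On $\{\rho=0\}$ we set $u$, $\mathbb T$ and all coefficients depending on $\rho$ equal to zero. Fix $\kappa\in(0,1)$ and define

$$E=\int_\Omega\tfrac12\big|\sqrt\rho\,u+2\kappa\nabla h(\rho)\big|^2+2\kappa(1-\kappa)|\nabla h(\rho)|^2+\frac{P(\rho)}{\gamma-1},$$

$$\mathcal D=\int_\Omega(1-\kappa)\Big(2|\mathbb T^s|^2+\frac\lambda\mu(\operatorname{tr}\mathbb T)^2\Big)+2\kappa|\mathbb T^a|^2+2\kappa|\nabla q(\rho)|^2 .$$

Split $P=P_0+P_1$ with $P_1=\theta P$, where $\theta$ is smooth, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. We write $L^pX$ for $L^p(0,T;X(\Omega))$.

**Theorem 1.** *Assume (H) and $\gamma>1$. Let $0\le\rho_0\in L^\gamma$, $h(\rho_0)\in H^1$ and $\sqrt{\rho_0}\,u_0\in L^2$, and let $E_0$ be the corresponding value of $E$. There exist $\rho\ge0$, $u$ and $\mathbb T$ with the following properties.*

*(a) We have $h(\rho)\in L^\infty H^1$ and*

$$E(t)+\int_0^t\mathcal D\le E_0\quad\text{for a.e. }t.\tag{3}$$

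*The functions $\rho$ and $\mu(\rho)$ belong to $C([0,T];L^1)$, and $\rho u$ is weakly continuous in $L^{2\gamma/(\gamma+1)}$. Their initial values are $\rho_0$, $\mu(\rho_0)$ and $\rho_0u_0$.*

*(b) In the sense of distributions, (1) holds, as do*

$$\partial_t\mu(\rho)+\operatorname{div}(\mu(\rho)u)+\frac{\lambda}{2\sqrt\mu}\operatorname{tr}\mathbb T=0,\tag{4}$$

$$\nabla\big(G(\rho)\beta(u)\big)=\beta(u)\nabla G(\rho)+\frac{G(\rho)}{\sqrt{\mu(\rho)}}\,\mathbb T^{t}\beta'(u).\tag{5}$$

*Here $\beta\in C^1(\mathbb R^3)$ is any function with bounded gradient, and $G\in C^1(0,\infty)$ is any function with $|G|+r|G'|\le C\mu$.*

*(c) Suppose that*

$$r^{2\gamma}\le C\mu(r)\quad\text{for }0<r\le1.\tag{V}$$

*Then (2) holds in distributions with $f=0$. Moreover $\nabla P_1(\rho)\in L^1(Q)$, and for every $\varphi\in W^{2,\infty}(\mathbb R^3)$,*

$$\partial_t(\rho\varphi(u))+\operatorname{div}\big(\rho\varphi(u)u-S\varphi'(u)+P_0(\rho)\varphi'(u)\big)+\varphi'(u)\cdot\nabla P_1(\rho)=R_\varphi.\tag{6}$$

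*Here $R_\varphi$ is a measure of total mass at most $C\|\varphi''\|_\infty$, with $C$ independent of $\varphi$.*

*(d) If $r^{\gamma+1}\le C\mu(r)$ for $0<r\le1$, then $\nabla P(\rho)=(P'/q')(\rho)\nabla q(\rho)\in L^1(Q)$, and (c) also holds with $P_0=0$, $P_1=P$.*

The assumptions on the data are those of [4], where $\nabla h(\rho)$ is written $\sqrt\rho\,\nabla s(\rho)$. Part (d) is the form of the renormalized equation used there. Condition (V) is automatic if $\alpha_2\le2\gamma$. In particular, it holds for every viscosity allowed in [4] when $\gamma\ge2$.

### What is new, and what is not proved

The new ingredient is the approximation. Let

$$w=u+2\kappa\frac{\nabla\mu(\rho)}{\rho}$$

be the effective velocity. We keep (1) unchanged, take $f=-\varepsilon|w|^8w$, and apply Galerkin's method to $w$ alone. The entropy identity is then exact and bounds $w$ in $L^{10}(Q)$.

In terms of $w$, equation (1) is parabolic with drift $w$. The $L^{10}$ bound therefore keeps $\rho$ away from $0$ and $\infty$, and renormalization becomes an ordinary chain rule. There are two parameters, and one compactness lemma handles both limits. The hypothesis $\alpha_2<4$ disappears, and the bound on $\mu''$ is needed only to take $G=\lambda$ in (5).

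Several ideas are borrowed. The $\kappa$-entropy, the parabolic form of (1), and regularizing $w$ rather than $u$ come from [3]. Density bounds from a parabolic continuity equation appear in [8]. Renormalization comes from [6, 10], and integrating the pressure by parts against $\varphi'(u)$ comes from [9]. Beyond textbook analysis, we quote only the classical solvability of a scalar parabolic equation.

Theorem 1 falls short of the printed statement of [4] in two respects. It requires (V), and it gives a weighted bound for one auxiliary remainder. Section 6 shows that the argument of [4] has a gap at both points. My comments on [4] refer to its arXiv version.

## 2. Compactness

We may assume $\alpha_1\le1\le\alpha_2$. By (H), $\mu r^{-\alpha_1}$ is nondecreasing and $\mu r^{-\alpha_2}$ is nonincreasing. Hence

$$\begin{gathered}h\asymp\mu/\sqrt r,\qquad q^2\asymp r^{\gamma-1}\mu,\qquad (P'/q')^2\asymp r^{\gamma+1}/\mu,\qquad|\lambda|\le C\mu,\\ \mu(r)\le\mu(1)r^{2/3}\ \ (r\le1),\qquad \mu(r)\ge\mu(1)r^{2/3}\ \ (r\ge1).\end{gathered}\tag{7}$$

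Since $\lambda/\mu\ge-2(1-\alpha_1)>-\frac23$ and $(\operatorname{tr}\mathbb T)^2\le3|\mathbb T^s|^2$, we also have

$$E\ge c\int\rho|u|^2+|\nabla h(\rho)|^2+\rho^\gamma,\qquad \mathcal D\ge c\int|\mathbb T|^2+|\nabla q(\rho)|^2.\tag{8}$$

The constants depend only on $\alpha_1,\alpha_2,a,\gamma,\kappa$.

We use two cutoffs with values in $[0,1]$. The function $\chi_K\in C_c^\infty(0,\infty)$ equals $1$ on $[1/K,K]$ and satisfies $|r\chi_K'|\le C$. We put $\zeta_K(\xi)=\zeta(\xi/K)$, where $\zeta\in C_c^\infty(\mathbb R^3)$ equals $1$ on the unit ball.

Call $(\rho,u)$ a **regular pair** if

$$\rho,\ 1/\rho\in L^\infty(Q),\qquad\rho\in L^\infty H^1,\qquad u\in L^\infty L^2\cap L^2H^1 .$$

For such pairs $\mathbb T$ means $\sqrt{\mu(\rho)}\nabla u$. Below, an index $n$ on $h,q,\lambda,E$, and so on means that $\mu_n$ replaces $\mu$.

**Lemma 2.** *Let $\mu_n$ and $\mu$ satisfy (H) with the same exponents, and let $\mu_n\to\mu$ in $C^1_{\rm loc}(0,\infty)$. Let $(\rho_n,u_n)$ be regular pairs satisfying (1) and (3), with right-hand sides $E_{0,n}\to E_0$. Suppose that each fixed spatial Fourier mode of (2) holds for all large $n$, with forces bounded in $L^{10/9}(Q)$. Then there is $(\rho,u,\mathbb T)$ satisfying (3), with $h(\rho)\in L^\infty H^1$, such that along a subsequence the following hold.*

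*(i) $\rho_n\to\rho$, $\rho_nu_n\to\rho u$ and $P(\rho_n)\to P(\rho)$ in $L^1(Q)$ and a.e. Each Fourier coefficient of $\rho_n$ and $\rho_nu_n$ converges uniformly on $[0,T]$.*

*(ii) Let continuous functions $G_n$ converge to $G$ locally uniformly on $[0,\infty)$, with $G(0)=0$. Suppose $G_n(\rho_n)$ is bounded in $L^p(Q)$ for some $p>2$. Put $W=(\sqrt\rho\,u,\nabla h(\rho),\nabla q(\rho),\mathbb T)$. Then for every bounded continuous $\beta$,*

$$G_n(\rho_n)\beta(u_n)\to G(\rho)\beta(u)\ \text{ in }L^2(Q),$$

$$G_n(\rho_n)\beta(u_n)W_n\rightharpoonup G(\rho)\beta(u)W\ \text{ in }L^1(Q).$$

*(iii) Part (ii) applies to $G_n=\sqrt{\mu_n}$, $\lambda_n/\sqrt{\mu_n}$, $\mu_n/\sqrt r$ and $P_1'/q_n'$.*

**Proof.** *Bounds.* By (8), $W_n$ is bounded in $L^2(Q)$. At almost every time, $\rho_n\le C$ on at least half of $\Omega$, and there $h_n(\rho_n)$ and $q_n(\rho_n)$ are uniformly bounded. By the Poincaré and Sobolev inequalities, $h_n(\rho_n)$ is bounded in $L^\infty H^1\subset L^\infty L^6$, and $q_n(\rho_n)$ is bounded in $L^2H^1\subset L^2L^6$.

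By (7), $\mu_n\asymp\sqrt r\,h_n$, and $r^{(5\gamma-1)/3}\le Cr^{2\gamma/3}q_n^2$ for $r\ge1$. Hölder's inequality gives

$$\|\mu_n(\rho_n)\|_{L^\infty L^{3/2}}+\|\rho_n\|_{L^{(5\gamma-1)/3}(Q)}\le C.\tag{9}$$

The first three functions in (iii) are thus uniformly $O(r^{1/6})$ at $0$, and their compositions with $\rho_n$ are bounded in $L^3(Q)$. The fourth vanishes on $[0,1]$, and its square is at most $Cr^{\gamma+1/3}$. Since $\gamma+\frac13<\frac{5\gamma-1}3$, this proves (iii).

*Strong convergence.* Let $z_n=(\rho_n,\rho_nu_n)$. For fixed $K$, (8) bounds $\chi_K(\rho_n)z_n$ in $L^2W^{1,1}$. Also

$$\int_\Omega(1-\chi_K(\rho_n))\rho_n\le K^{-1}+CK^{1-\gamma}.$$

By Cauchy–Schwarz, $(1-\chi_K(\rho_n))z_n$ is therefore uniformly small in $L^1(Q)$ for large $K$. Consequently the spatial Fejér means of $z_n$ converge to $z_n$ in $L^1(Q)$, uniformly in $n$.

The fluxes in (1) and (2) are bounded in $L^2L^1$. So each Fourier coefficient of $z_n$ is, for large $n$, bounded in $W^{1,10/9}(0,T)$. Along a diagonal subsequence each converges uniformly. Hence $z_n$ is Cauchy in $L^1(Q)$, and we may assume that it converges a.e. to some $(\rho,m)$.

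Fatou's lemma applied to $\rho_n|u_n|^2$ shows that $m=0$ a.e. on $\{\rho=0\}$. Put $u=m/\rho$ on $\{\rho>0\}$. Then $u_n\to u$ a.e. on that set. Together with (9), this proves (i).

*Weak convergence.* By (7), $h_n\to h$ and $q_n\to q$ locally uniformly on $[0,\infty)$. Thus $h_n(\rho_n)\to h(\rho)$ and $q_n(\rho_n)\to q(\rho)$ a.e., and weakly in $L^2H^1$. Define $\mathbb T$ on $\{\rho>0\}$ as a weak limit of $\mathbb T_n$. Then $W_n\rightharpoonup W$ in $L^2(\{\rho>0\})$.

In (ii), $G_n(\rho_n)\beta(u_n)$ converges a.e., with limit $0$ on the vacuum. By Vitali's theorem it converges in $L^2(Q)$, and (ii) follows.

*Entropy.* For a.e. $t$, the first two components of $W_n(t)$ likewise converge weakly in $L^2(\{\rho(t)>0\})$. Apart from the pressure, the integrands in (3) are nonnegative quadratic forms in $W_n$. Their coefficients are bounded and converge a.e. on $\{\rho>0\}$. The limiting integrands vanish a.e. on $\{\rho=0\}$. Weak lower semicontinuity and Fatou's lemma give (3). ∎

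## 3. Solutions without vacuum, with a small force

**Proposition 3.** *Let $\varepsilon>0$, and let $\mu\in C^\infty(0,\infty)$ satisfy (H) and $\mu'\ge\varepsilon$. Let $\rho_0$ be smooth and positive, and suppose that $w_0=u_0+2\kappa\nabla\mu(\rho_0)/\rho_0$ is a trigonometric polynomial. Then there is a regular pair with these initial data that satisfies (1), (2) and (3), where*

$$\|f\|_{L^{10/9}(Q)}\le\varepsilon^{1/10}E_0^{9/10}.$$

**Proof.** *Step 1: the scheme.* Write $\dot g=\partial_tg+u\cdot\nabla g$, $v=2\nabla\mu(\rho)/\rho$ and $w=u+\kappa v$. Equation (1) is the same as

$$\partial_t\rho+\operatorname{div}(\rho w)=2\kappa\Delta\mu(\rho).\tag{10}$$

For smooth solutions, (1) implies $\partial_t\mu+\operatorname{div}(\mu u)+\frac12\lambda\operatorname{div}u=0$. Apply $2\nabla$ and use $2\partial_i\partial_j(\mu u_j)=\partial_j(\rho v_iu_j+2\mu\,\partial_iu_j)$. This gives the Bresch–Desjardins identity

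$$\rho\dot v=-\operatorname{div}(S-2\mu Au).\tag{11}$$

Let $X_N$ be the space of real vector trigonometric polynomials of degree at most $N$, with the $L^2$ norm. Take $N$ so large that $w_0\in X_N$. We seek $w\in C^1([0,T];X_N)$ and a solution $\rho$ of (10), with data $w_0$ and $\rho_0$, such that

$$\int_\Omega\Big(\rho\dot w+\nabla P-\operatorname{div}\big((1-\kappa)S+2\kappa\mu Au\big)+\varepsilon|w|^8w\Big)\cdot\psi=0\quad\text{for all }\psi\in X_N.\tag{12}$$

Here $u$ is defined as $w-\kappa v$. By (11), equation (12) is exactly (2) tested against $X_N$, with $f=-\varepsilon|w|^8w$.

We use the following classical fact [7, Chapter V, Theorem 8.1, and Chapter IV, Theorem 5.1].

> For every Lipschitz path $w:[0,T]\to X_N$, equation (10) has a unique positive classical solution with $\rho(0)=\rho_0$. All spatial derivatives of $\rho$ and $\partial_t\rho$ are continuous on $\overline Q$. If $w$ ranges over a set bounded in the Lipschitz norm, then $1/\rho$ is uniformly bounded and $\rho$ is bounded in $C^{1+\sigma/2,\,2+\sigma}(\overline Q)$ for some $\sigma>0$.

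That theory applies because the maximum principle confines $\rho$ to a compact subinterval of $(0,\infty)$, on which (10) is uniformly parabolic.

Steps 2 and 3 concern a solution of (10), (12) on an interval $[0,\tau]\subset[0,T]$. Their bounds do not depend on $N$ or $\tau$.

*Step 2: entropy.* Take $\psi=w$ in (12), multiply (11) by $v$, and use (1). Since $\nabla v$ is symmetric,

$$\frac d{dt}\int\frac{\rho|w|^2}2=-\int\Big[(1-\kappa)S:(\nabla u+\kappa\nabla v)+2\kappa\mu|Au|^2+\nabla P\cdot(u+\kappa v)+\varepsilon|w|^{10}\Big],$$

$$\frac d{dt}\int\frac{\rho|v|^2}2=\int S:\nabla v,\qquad\quad\frac d{dt}\int\frac P{\gamma-1}=\int\nabla P\cdot u .$$

Add these with weights $1$, $\kappa(1-\kappa)$ and $1$. As $\sqrt\rho\,v=2\nabla h(\rho)$ and $\nabla P\cdot v=2|\nabla q(\rho)|^2$, we obtain

$$E(t)+\int_0^t\mathcal D+\varepsilon\int_0^t\!\!\int_\Omega|w|^{10}=E_0.\tag{13}$$

*Step 3: density bounds.* We use the Moser–Alikakos iteration [1]. Constants may now depend on $\varepsilon$, $T$ and the data. Let $\nu=2\kappa\varepsilon$, $|k|\ge2$ and $z=\rho^{k/2}$. By (10) and $k^2/2\le k(k-1)\le2k^2$,

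$$\frac d{dt}\int z^2\le k(k-1)\int\Big(\frac2kz\nabla z\cdot w-\frac{4\nu}{k^2}|\nabla z|^2\Big)\le-\nu\int|\nabla z|^2+\frac{k^2}\nu\int|w|^2z^2 .$$

Therefore

$$\frac d{dt}\|z\|_2^2+\nu\|z\|_{H^1}^2\le Ck^2(1+\|w\|_6^2)\|z\|_3^2 .$$

Insert $\|z\|_3^2\le C\|z\|_1^{2/5}\|z\|_{H^1}^{8/5}$ and apply Young's inequality:

$$\frac d{dt}\int\rho^k\le k^{10}b(t)\Big(\int\rho^{k/2}\Big)^2,\qquad b=C\Big(1+\int|w|^{10}\Big).\tag{14}$$

By (13), $\int_0^\tau b\le C$. Let $y$ be either $\rho$ or $1/\rho$, and set

$$Y_j=\max\Big(\|y(0)\|_\infty,\ \sup_{t\le\tau}\|y(t)\|_{2^j}\Big).$$

With $k=\pm2$, Cauchy–Schwarz and Gronwall's lemma give $Y_1\le C$. With $k=\pm2^j$, integration of (14) gives $Y_j\le(1+C2^{10j})^{2^{-j}}Y_{j-1}$. The product of these factors converges, so

$$C^{-1}\le\rho\le C.\tag{15}$$

*Step 4: solving the scheme.* The form $\int\rho\,\psi_1\cdot\psi_2$ is positive definite on $X_N$. Hence (12) can be written $\partial_tw=\mathcal V(\rho,w)$, where $\mathcal V\in X_N$ depends continuously on $0<\rho\in C^2(\Omega)$ and $w\in X_N$.

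In the viscous term of (12), integrate by parts twice to remove all derivatives from $u$. Since all norms on $X_N$ are equivalent, $\|\mathcal V\|$ is then bounded in terms of $N$, $\|\rho^{\pm1}\|_\infty$, $\|\nabla\rho\|_2$ and $\|w\|_2$. By (13) and (15), there is $L$, independent of $\tau$, such that $\|\mathcal V\|\le L-1$ at the initial state and along every solution.

Let $\Pi$ be the projection of $X_N$ onto its closed ball of radius $L$. Let $\mathcal K\subset C([0,T];X_N)$ be the compact convex set of $L$-Lipschitz paths starting at $w_0$. For $w\in\mathcal K$, solve (10) and put

$$(\Gamma w)(t)=w_0+\int_0^t\Pi\,\mathcal V(\rho,w).$$

By the Hölder bound and uniqueness, $w\mapsto\rho$ is continuous from $\mathcal K$ to $C([0,T];C^2)$. Thus $\Gamma:\mathcal K\to\mathcal K$ is continuous, and Schauder's theorem gives a fixed point.

This fixed point solves (12) until $\|\mathcal V\|$ first reaches $L$. By the choice of $L$, that never happens. So we have a solution $(\rho_N,u_N)$ on $[0,T]$.

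*Step 5: $N\to\infty$.* By (13), the forces $f_N=-\varepsilon|w_N|^8w_N$ satisfy the stated bound, and so does any weak limit $f$. We do not need to identify $f$.

Apply Lemma 2 with $\mu_N=\mu$. By (13) and (15), the limit is a regular pair, and $u_N$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$. Since $u_N\to u$ a.e., we get $\rho_Nu_N\otimes u_N\to\rho u\otimes u$ in $L^1(Q)$ and $\nabla u_N\rightharpoonup\nabla u$ in $L^2(Q)$. The functions of $\rho_N$ converge boundedly a.e. Hence $\mathbb T=\sqrt\mu\,\nabla u$, and (1) and (2) hold. The initial values are preserved by Lemma 2(i). ∎

## 4. The chain rule

**Lemma 4.** *Let a regular pair satisfy (1) and*

$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\operatorname{div}\Sigma+g,$$

*where $\Sigma\in L^2(Q)$ is symmetric and $g\in L^1(Q)$. Then for $\varphi\in C^2\cap W^{2,\infty}(\mathbb R^3)$,*

$$\partial_t(\rho\varphi(u))+\operatorname{div}\big(\rho\varphi(u)u-\Sigma\varphi'(u)\big)=g\cdot\varphi'(u)-\Sigma:\big(\varphi''(u)\nabla u\big).$$

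**Proof.** We have $u\in L^2L^6\cap L^{8/3}L^4$, and so $\partial_t\rho=-u\cdot\nabla\rho-\rho\operatorname{div}u\in L^2L^{3/2}$.

Let $\psi\in C_c^\infty(Q)$. The function $\psi/\rho$ is bounded, its time derivative is in $L^2L^{3/2}$, and its gradient is in $L^4L^2$. Since $\rho u\in L^2L^3$ and $\rho u\otimes u,\Sigma\in L^{4/3}L^2$, mollification shows that it is an admissible test function. Using $\rho(\partial_t+u\cdot\nabla)(\psi/\rho)=\partial_t\psi+\operatorname{div}(\psi u)$, we find

$$\partial_tu=\operatorname{div}(\Sigma/\rho)+\tilde g,\qquad\tilde g=\frac g\rho+\frac{\Sigma\nabla\rho}{\rho^2}-u\cdot\nabla u\in L^1(Q).$$

Mollify this equation in $(t,x)$ and multiply by $\psi\rho\,\varphi'(u^\delta)$, where $u^\delta$ is the mollified velocity. Along a sequence $\delta\to0$, this multiplier converges in $L^2H^1$ and boundedly a.e. In the limit the two terms containing $\Sigma\nabla\rho$ cancel, leaving

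$$-\int_Q\varphi(u)\,\partial_t(\rho\psi)=\int_Q\psi\,\varphi'(u)\cdot(g-\rho u\cdot\nabla u)-\int_Q\Sigma:\nabla\big(\psi\varphi'(u)\big).$$

Substituting $\partial_t\rho=-\operatorname{div}(\rho u)$ gives the claim. ∎

## 5. Proof of Theorem 1

**Approximation.** Truncate $\rho_0$ to take values in $[1/K,K]$. This amounts to truncating $h(\rho_0)\in H^1$, so the result lies in $H^1$. Mollifying it and letting $K\to\infty$, we obtain smooth positive $\rho_{0,n}$ with

$$\rho_{0,n}\to\rho_0\ \text{ in }L^\gamma,\qquad\nabla h(\rho_{0,n})\to\nabla h(\rho_0)\ \text{ in }L^2 .$$

With $\eta$ a standard mollifier on $\mathbb R$, set

$$\mu_n(r)=\varepsilon_nr+\int\mu(re^{\varepsilon_ny})\,\eta(y)\,dy .$$

These functions are smooth and satisfy (H), $\mu_n'\ge\varepsilon_n$ and $\mu_n\ge c\mu$. They converge to $\mu$ in $C^1_{\rm loc}(0,\infty)$ as $\varepsilon_n\to0$.

Choose $\varepsilon_n\to0$ so fast that $\nabla h_n(\rho_{0,n})\to\nabla h(\rho_0)$ in $L^2$. Then choose trigonometric polynomials $w_{0,n}$ with

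$$\sqrt{\rho_{0,n}}\,w_{0,n}\to\sqrt{\rho_0}\,u_0+2\kappa\nabla h(\rho_0)\quad\text{in }L^2 .$$

The corresponding velocities satisfy $\sqrt{\rho_{0,n}}\,u_{0,n}\to\sqrt{\rho_0}\,u_0$ in $L^2$, and $E_{0,n}\to E_0$.

Proposition 3 gives regular pairs $(\rho_n,u_n)$ with forces $f_n\to0$ in $L^{10/9}(Q)$. Let $(\rho,u,\mathbb T)$ be the limit given by Lemma 2.

**Part (a).** Lemma 2 gives (3) and $h(\rho)\in L^\infty H^1$. The Fourier coefficients of $\rho\in L^\infty L^\gamma$ and $\rho u\in L^\infty L^{2\gamma/(\gamma+1)}$ are continuous in time and have the right initial values. So both functions are weakly continuous.

By Rellich's theorem, the bounds on $\|\rho\|_\gamma$ and $\|h(\rho)\|_{H^1}$ confine $\rho(t)$ to a compact subset of $L^1$. Hence $\rho\in C([0,T];L^1)$. Since $\mu(\rho(t))$ is bounded in $L^{3/2}$, it too is continuous in $L^1$.

**Part (b).** Equation (1) passes to the limit by Lemma 2(i). Each $(\rho_n,u_n)$ satisfies (4) by the ordinary chain rule, because $\rho_n\in W^{1,1}(Q)$. This passes to the limit by Lemma 2(ii) and (iii).

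For $G\in C_c^1(0,\infty)$ and $\beta\in C_c^1(\mathbb R^3)$, regular pairs satisfy

$$\nabla\big(G(\rho)\beta(u)\big)=\beta(u)\frac{G'}{h'}(\rho)\,\nabla h(\rho)+\frac G{\sqrt\mu}(\rho)\,\mathbb T^t\beta'(u),\tag{16}$$

and the same identity with $q$ in place of $h$. Both pass to the limit by Lemma 2(ii).

For $G$ and $\beta$ as in (b), apply (16) to $\chi_KG$ and $\zeta_K\beta$. The three products that occur are dominated by multiples of

$$\mu(\rho)(1+|u|),\qquad\sqrt\rho\,(1+|u|)\,|\nabla h(\rho)|,\qquad\sqrt{\mu(\rho)}\,|\mathbb T| ,$$

which are integrable. Letting $K\to\infty$ gives (16) for $G$ and $\beta$. The case $\beta=1$ identifies $\nabla G(\rho)$, and (5) follows.

**Part (c).** Let $\varphi\in C^2\cap W^{2,\infty}$. Apply Lemma 4 with $\Sigma=S_n-P_0(\rho_n)I$ and $g=f_n-\nabla P_1(\rho_n)$. Then $(\rho_n,u_n)$ satisfies (6) with right-hand side $f_n\cdot\varphi'(u_n)+R_n$, where

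$$|R_n|\le C\|\varphi''\|_\infty\Big(|\mathbb T_n|^2+\frac{|P_0(\rho_n)|}{\sqrt{\mu_n(\rho_n)}}|\mathbb T_n|\Big).$$

By (V) and $\mu_n\ge c\mu$, the quotient is uniformly bounded. This is the only use of (V). Thus $\|R_n\|_{L^1(Q)}\le C\|\varphi''\|_\infty$, while $f_n\cdot\varphi'(u_n)\to0$ in $L^1(Q)$.

Every term on the left of (6) converges in distributions:

- $\rho_n\varphi(u_n)$ and $\rho_nu_n\varphi(u_n)$ converge in $L^1(Q)$ by Lemma 2(i).
- $S_n\varphi'(u_n)$ and $P_0(\rho_n)\varphi'(u_n)$ converge by Lemma 2(ii) and (iii).
- So does $\varphi'(u_n)\cdot\nabla P_1(\rho_n)$, because $\nabla P_1(\rho_n)=(P_1'/q_n')(\rho_n)\nabla q_n(\rho_n)$.

The last argument with $\beta=1$ also shows that $\nabla P_1(\rho)=(P_1'/q')(\rho)\nabla q(\rho)\in L^1(Q)$.

So (6) holds, with $R_\varphi$ a weak-$*$ limit of $R_n$. For general $\varphi\in W^{2,\infty}$, mollify $\varphi$. Then $\varphi$ and $\varphi'$ are approximated uniformly and $\|\varphi''\|_\infty$ does not increase, so (6) persists.

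Finally take $\varphi(\xi)=\xi_i\zeta_K(\xi)$. Then $|\varphi|\le|\xi|$, $|\varphi'|\le C$ and $|\varphi''|\le C/K$. As $K\to\infty$ we have $R_\varphi\to0$, and dominated convergence turns (6) into the $i$-th component of (2) with $f=0$.

**Part (d).** The hypothesis implies (V). By (7) it also makes $P'/q'$ bounded on $(0,2]$. Hence $(\chi_KP_0)'/q'$ and $\chi_KP_0/\sqrt\mu$ are bounded uniformly in $K$.

By dominated convergence, the $q$-version of (16) holds for $G=P_0$ and all $\beta\in C^1\cap W^{1,\infty}$. With $\beta=1$ this gives the formula for $\nabla P$. With $\beta=\partial_i\varphi$, where $\varphi\in C^2\cap W^{2,\infty}$, it gives

$$\operatorname{div}\big(P_0(\rho)\varphi'(u)\big)=\varphi'(u)\cdot\nabla P_0(\rho)+\frac{P_0}{\sqrt\mu}(\rho)\,\varphi''(u):\mathbb T .$$

Absorb the last term into $R_\varphi$, and extend to $W^{2,\infty}$ by mollification as before. ∎

## 6. Comparison with the statement in [4]

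Nothing in this section is used in the proof above. We read Definitions 1.1 and 1.2 of [4] with their evident misprints in signs and factors corrected.

### The remaining identities and estimates

The identities that define $\mathbb T$ in [4] are (5) with $\beta(\xi)=\xi_k$ and $G=\mu$ or $G=\lambda$. The choice $G=\lambda$ is allowed under the hypothesis $|r\mu''|\le C\mu'$ made there.

From (3), (5), (7) and $h(\rho)\in L^\infty L^6$ we get

$$\mu(\rho)\in L^\infty W^{1,1},\qquad\mu(\rho)u\in L^\infty L^{3/2}\cap L^2W^{1,1}.$$

Since $(\lambda/\sqrt\mu)\operatorname{tr}\mathbb T=\operatorname{div}(\lambda u)-u\cdot\nabla\lambda$, equation (4) gives $\partial_t\mu(\rho)\in L^\infty W^{-1,1}$.

The auxiliary functions $Z$, $Z_1$ of [4] satisfy $Z\asymp Z_1^2\asymp\mu^{3/2}/r\le C(1+h^{3/2})$. So $Z(\rho),Z_1(\rho)\in L^\infty L^4$. Thus all the a priori estimates listed in [4] hold.

### First difference: the pressure near vacuum

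The statement in [4] contains no condition like (V). Its Lemma 2.2 asserts that the a priori estimates give weak convergence in $L^1(Q)$ of the pressure term $(P'/q')(\rho)\nabla q(\rho)$. The proof bounds $P'/q'$ only for $\rho\ge1$. By (7), that coefficient is bounded near $0$ exactly under the hypothesis of (d).

The lemma fails for $\mu=r^\alpha$ with $\alpha>\gamma+1$. Take

$$u=0,\qquad\rho=\delta\,(2+\sin2\pi kx_1),\qquad\delta=k^{-2/(\alpha+\gamma-1)},\qquad k\to\infty .$$

Then $\|\nabla q(\rho)\|_2\asymp1$, $\|\nabla h(\rho)\|_2\to0$, and all the a priori estimates of the unregularized system hold uniformly. Yet

$$\|\nabla P(\rho)\|_1\asymp\delta^{(\gamma+1-\alpha)/2}\to\infty .$$

So part (d) covers the range in which the argument of [4] controls the pressure, and part (c) enlarges it. For power laws, the part of the printed range that I do not settle is $1<\gamma<2$, $2\gamma<\alpha<4$.

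In that range (a) and (b) still hold. Passing to the limit directly in (2) gives the momentum equation with $\rho u\otimes u$ replaced by $\rho u\otimes u+\mathcal R$, where $\mathcal R$ is a matrix measure, positive semidefinite by Fatou's lemma. I have not shown that $\operatorname{div}\mathcal R=0$.

### Second difference: the remainder in the renormalized identity for $\mathbb T$

Let $\varphi\in C^2\cap W^{2,\infty}$ with $|\xi||\varphi''|$ bounded. Taking $G=\mu$ and $\beta=\xi_k\partial_i\varphi$ in (5) gives

$$\sqrt\mu\,\partial_i\varphi(u)\,\mathbb T_{kj}=\partial_j\big(\mu\,\partial_i\varphi(u)u_k\big)-u_k\,\partial_i\varphi(u)\,\partial_j\mu+\overline R_\varphi,$$

$$\overline R_\varphi=-\sqrt\mu\,u_k\sum_l\partial_{il}\varphi(u)\,\mathbb T_{lj}.$$

This is the identity derived in Lemma 3.4 of [4]. It yields $\|\overline R_\varphi\|_{L^1}\le C\,\||\xi|\varphi''\|_\infty$.

Definition 1.1 of [4] asks instead for the bound $C\|\varphi''\|_\infty$. That follows when $\sqrt\mu\,u\in L^2(Q)$, for instance when $\mu\le Cr$. I do not claim it in general, and no such uniform bound is proved in [4]. Its only use there is to recover (5) for $\beta=\xi_k$, which we proved directly.

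In fact the unweighted bound can fail for exact solutions. Applied to $\varphi=|\xi|^2\zeta_K(\xi)$ with $K\to\infty$, it would force $\sqrt\mu\,|u||\mathbb T|\in L^1(Q)$. Take $\mu=r^2$ and $\gamma=2$, and use the classical affine ansatz

$$\rho=\frac M{\det F}\Big(1-\frac{|F^{-1}x|^2}{\ell^2}\Big)_+,\qquad u=\Lambda x,\qquad\Lambda=F'F^{-1}.$$

Put $\omega^2=M/\ell^2$ and $\Sigma=2\Lambda^s+2(\operatorname{tr}\Lambda)I$. The unforced system reduces to

$$F''=\frac{4\omega^2}{\det F}(aI-\Sigma)F^{-t}.$$

Take $F(0)=I$ and $F'(0)=\omega J$, with $J\ne0$ a fixed antisymmetric matrix. Then

$$\Big(\frac{|F'|^2}{8\omega^2}+\frac a{\det F}\Big)'=-\frac{\Sigma:\Lambda}{\det F},\qquad(F^tF)'=2F^t\Lambda^sF,\qquad F'F^t-F(F')^t=2\omega J .$$

Since $\Sigma:\Lambda\ge2|\Lambda^s|^2$, the first two identities keep $F^tF$ close to $I$ on an interval $[0,\tau]$ independent of $\omega$. The first and third give $|\Lambda|\asymp\omega$ there.

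Now place such droplets in disjoint tubes parallel to $e_1$. Give the $j$-th droplet the parameters $M=4^j$ and $\ell=2^{-7j}$, and a Galilean boost of speed $V=2^{9j}$ along its tube. Its entropy and dissipation are

$$O\big(M^3\ell+M\ell^3V^2\big)=O(2^{-j}).$$

So the union is a weak solution on $(0,\tau)$ with bounded entropy and finite dissipation. For large $j$, each droplet contributes an amount comparable to $M^2\ell^3V\omega=1$ to $\int_0^\tau\!\int\sqrt\mu\,|u||\mathbb T|$. That integral therefore diverges.
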